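\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\newcommand{\ud}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\Large{\textbf{On the absence of single-mode condensation\\
in random and weak potentials:\\ an elementary proof}}}

\vspace{1cm}

\begin{abstract}
\noindent
Jaeck, Pul\'e and Zagrebnov showed that no kinetic energy state of the perfect or mean-field Bose gas
is macroscopically occupied when the one-particle eigenfunctions satisfy a localization criterion.
They verified the criterion for random potentials by multiscale analysis, and for weak potentials by
Feynman-Kac estimates. We give a short, self-contained proof of all three results. The criterion comes from
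a particle-transfer argument and the Schwarz inequality. Its verification, in both classes of models,
rests on a single observation: a state of low energy lives where the potential is small, and this is a
small fraction of the box. The method also applies to general stationary potentials, including those of
Bernoulli and Poisson type.
\end{abstract}

\end{center}

\vspace{0.5cm}

\textbf{AMS:} 82B10, 82B44, 81V70

\section{Introduction}

An external potential can thin out the bottom of the one-particle spectrum enough to produce
Bose-Einstein condensation (BEC) in any dimension. This happens for \emph{weak} (scaled) potentials
\cite{P} and for \emph{random} potentials \cite{LPZ}. What one obtains in the first instance is
\emph{generalized} BEC \cite{G}, that is, a positive density of particles in an arbitrarily thin band of low energies.
Such a condensate is said to be of type III if no individual state in the band carries a positive density
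\cite{BLP}. For the distribution of the condensate over the eigenstates of a random Schr\"odinger
operator we refer to \cite{KPS,Sz} and, in the presence of pair interactions, to \cite{BKPS}.

Our subject is its distribution over the \emph{kinetic energy} states. Jaeck, Pul\'e and Zagrebnov proved in
\cite{JPZ1} that generalized BEC in the eigenstates entails generalized BEC in the kinetic states, and in
\cite{JPZ2} that the latter is of type III. The proof in \cite{JPZ2} has three parts. A convexity
argument and a passage to the limiting occupation densities show that it is enough for each eigenfunction to
have $L^1$ norm $o(V^{1/2})$, where $V$ is the volume. For random potentials this property is then derived from
the multiscale analysis of \cite{St}, an eigenfunction decay inequality and the positivity of the integrated
density of states. For weak potentials it is derived from eigenvalue scaling, the Feynman-Kac formula and an
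$L^\infty$ bound on eigenfunctions. We know of no later simplification of this proof.

In this paper we show that none of these tools is required. A normalized eigenfunction with energy $E$
has mass at most $E/\eta$ in the region where the potential exceeds $\eta$. In both classes of models the
remaining region contains large cubes, so that $E\to0$, but fills only a small fraction of the box.
The Schwarz inequality then gives the bound on the $L^1$ norm. The reduction to that bound also shortens,
to one finite-volume inequality which is uniform in the kinetic state. Apart from the Schwarz inequality and
dominated convergence, the whole proof uses only the min-max principle and the law of large numbers.

We recover the conclusions of \cite{JPZ2} in every dimension and under weaker hypotheses:
neither H\"older continuity of the random couplings nor power-law behaviour of the weak potential at its zeros is
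needed. We do not recover the power-law rates for the $L^1$ norm which appear inside the proofs of \cite{JPZ2}
and play no part in its statements.

Several ingredients are borrowed. The localization criterion, and the plan of combining it with monotonicity of the
occupation numbers, are those of \cite{JPZ2}. Monotonicity is combined with the density constraint in
\cite[Section 4]{JPZ1}. The same section contains a Chebyshev estimate for the kinetic energy, of which ours is
the counterpart for the potential energy. Transferring particles between levels is a standard
device for the canonical ideal gas, see for example the supplement to \cite{KSAS}. No result of these papers
is assumed below.

Section \ref{sec:models} fixes the notation. In Section \ref{sec:criterion} we prove the criterion, and in
Section \ref{sec:localization} we verify it for random potentials (Subsection \ref{sec:random}) and weak
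potentials (Subsection \ref{sec:weak}). Subsection \ref{sec:stationary}, which is not needed for the
results of \cite{JPZ2}, extends the argument to general stationary potentials.

\section{Notation and models}\label{sec:models}

Let $\Lambda_l:=(-l/2,l/2)^d$ and $V_l:=l^d$, where $d\geqslant1$. We write $|S|$ for the Lebesgue measure of a set $S$.
The kinetic energy operator on $L^2(\Lambda_l)$ is $h_l^0:=-\frac12\Delta_D$, with Dirichlet boundary conditions.
Its eigenvalues are $\varepsilon_1^l\leqslant\varepsilon_2^l\leqslant\dots$, and $\varepsilon_k^l=\varepsilon_k^1/l^2$.
Its normalized eigenfunctions $\psi_k^l$, the \emph{kinetic states}, are products of sines, so that
\begin{equation}\label{sup}
\|\psi_k^l\|_\infty\leqslant 2^{d/2}\,V_l^{-1/2}.
\end{equation}
Given a bounded measurable potential $v_l\geqslant0$ on $\Lambda_l$, we put $h_l:=h_l^0+v_l$. Let
$E_1^l\leqslant E_2^l\leqslant\dots$ be its eigenvalues and $\{\phi_i^l\}_{i\geqslant1}$ a corresponding
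orthonormal basis of eigenfunctions.

On the symmetric Fock space over $L^2(\Lambda_l)$, let $N_l(\psi):=a^*(\psi)a(\psi)$ count the particles
in a normalized state $\psi$, and let $N_l$ be the total particle number. The mean-field Hamiltonian is
\begin{equation}\label{ham}
H_l(\mu):=\sum_{i\geqslant1}(E_i^l-\mu)\,N_l(\phi_i^l)+\frac{\lambda}{2V_l}N_l^2,\qquad\lambda\geqslant0,
\end{equation}
the case $\lambda=0$ being the perfect gas. We denote by $\langle-\rangle_l$ its Gibbs state at inverse
temperature $\beta>0$, with $\mu=\mu_l$ chosen so that the mean density has a prescribed value $\overline\rho>0$:
\begin{equation}\label{density}
\sum_{i\geqslant1}\rho_i^l=\overline\rho,\qquad\text{where}\quad
\rho_i^l:=\frac1{V_l}\langle N_l(\phi_i^l)\rangle_l .
\end{equation}
There is generalized BEC in the kinetic states if
\[
\lim_{\delta\downarrow0}\lim_{l\to\infty}\frac1{V_l}\sum_{k:\,\varepsilon_k^l\leqslant\delta}
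\langle N_l(\psi_k^l)\rangle_l>0,
\]
and it is of type III if, in addition, $V_l^{-1}\langle N_l(\psi_k^l)\rangle_l\to0$ for every $k$.

The operator (\ref{ham}) is diagonal in the basis of vectors $|n\rangle$, where $n=(n_1,n_2,\dots)$ lists the
occupation numbers of the states $\phi_i^l$. The Gibbs state is thus a mixture of these vectors, with
probabilities
\begin{equation}\label{weights}
p_l(n)=\frac1{Z_l}\exp\Big\{-\beta\sum_i(E_i^l-\mu_l)n_i-\frac{\beta\lambda}{2V_l}\Big(\sum_in_i\Big)^2\Big\}.
\end{equation}
The vectors $a(\phi_i^l)|n\rangle$, $i\geqslant1$, are orthogonal and have squared norms $n_i$. Hence
$\|a(\psi)|n\rangle\|^2=\sum_i|(\phi_i^l,\psi)|^2n_i$, and averaging over $n$ gives
\begin{equation}\label{expansion}
\frac1{V_l}\langle N_l(\psi)\rangle_l=\sum_{i\geqslant1}|(\phi_i^l,\psi)|^2\,\rho_i^l .
\end{equation}

\section{Localization and single-mode kinetic BEC}\label{sec:criterion}

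We need only one property of the Gibbs state. It rests on the monotonicity of the occupation numbers, which is
attributed in \cite{JPZ2} to Fannes and Verbeure and reproved there by convexity.

\begin{lemma}\label{lem:transfer}
For all $l$ and $j$, we have $\rho_j^l\leqslant\overline\rho/j$.
\end{lemma}
\textbf{Proof:} Let $i<j$ and $r\geqslant1$. Moving $r$ particles from level $j$ to level $i$ maps the set
$\{n:n_j\geqslant r\}$ injectively into $\{n:n_i\geqslant r\}$. The move preserves the total number of particles and
$E_i^l\leqslant E_j^l$, so it does not decrease the weight (\ref{weights}). Therefore
$p_l\{n_j\geqslant r\}\leqslant p_l\{n_i\geqslant r\}$. Summing over $r$ gives $\rho_j^l\leqslant\rho_i^l$, and so
$j\rho_j^l\leqslant\rho_1^l+\dots+\rho_j^l\leqslant\overline\rho$. \hfill$\square$

\medskip
Let us put
\[
b_i^l:=V_l^{-1/2}\int_{\Lambda_l}\ud x\,|\phi_i^l(x)|,
\]
and note that $b_i^l\leqslant1$ by the Schwarz inequality. For any bounded normalized $\psi$ we have
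$\sum_i|(\phi_i^l,\psi)|^2=1$ and $|(\phi_i^l,\psi)|\leqslant V_l^{1/2}\|\psi\|_\infty b_i^l$. Hence
(\ref{expansion}), Lemma \ref{lem:transfer} and the Schwarz inequality give
\begin{align}
\frac1{V_l}\langle N_l(\psi)\rangle_l
&\leqslant\overline\rho\,\sum_{i\geqslant1}\frac{|(\phi_i^l,\psi)|^2}{i}
\leqslant\overline\rho\,\Big(\sum_{i\geqslant1}\frac{|(\phi_i^l,\psi)|^2}{i^2}\Big)^{1/2}\nonumber\\
&\leqslant\overline\rho\;V_l^{1/2}\|\psi\|_\infty\Big(\sum_{i\geqslant1}\frac{(b_i^l)^2}{i^2}\Big)^{1/2}.
\label{main}
\end{align}
The last series is controlled by the following condition, introduced in \cite{JPZ2}.

\begin{definition}\label{def:loc}
For a fixed index $i$, the eigenfunction $\phi_i^l$ is \emph{localized} if $b_i^l\to0$ as $l\to\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\phi_i^l$ is localized for every $i$. Then, for all $\beta>0$, $\overline\rho>0$ and $\lambda\geqslant0$,
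\begin{equation}\label{conclusion}
\lim_{l\to\infty}\,\sup_{k\geqslant1}\,\frac1{V_l}\langle N_l(\psi_k^l)\rangle_l=0.
\end{equation}
In particular, generalized BEC in the kinetic states can only be of type III.
\end{theorem}
\textbf{Proof:} The last series in (\ref{main}) is dominated by $\sum_i i^{-2}$ and each of its terms tends to zero.
Its sum therefore tends to zero, and (\ref{sup}) completes the proof. \hfill$\square$

\medskip
The same proof applies to any normalized states $\psi^l$ with $\|\psi^l\|_\infty=O(V_l^{-1/2})$. This covers plane
waves and, for fixed $k$, any other choice of $\psi_k^l$ within a degenerate eigenspace.

\section{Proof of the localization property}\label{sec:localization}

Both classes of models are handled by one deterministic lemma about the set
\[
S_l(\eta):=\{x\in\Lambda_l:\ v_l(x)\leqslant\eta\}.
\]

\begin{lemma}\label{lem:loc}
Assume the following two conditions.
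\begin{itemize}
\item[\rm(A)] For every $\eta>0$ and $R>0$, and all large $l$, the box $\Lambda_l$ contains an open cube of side $R$ on which
$v_l\leqslant\eta$ almost everywhere.
\item[\rm(B)] $\displaystyle\lim_{\eta\downarrow0}\,\limsup_{l\to\infty}\,|S_l(\eta)|/V_l=0$.
\end{itemize}
Then, for every $i$, $E_i^l\to0$ as $l\to\infty$ and $\phi_i^l$ is localized.
\end{lemma}
\textbf{Proof:} Use the first $i$ Dirichlet eigenfunctions of the cube in (A), extended by zero, as trial functions in the
min-max principle. This gives $E_i^l\leqslant\varepsilon_i^1/R^2+\eta$ for large $l$. Since $R$ and $\eta$ are
arbitrary, $E_i^l\to0$.

The kinetic energy being non-negative, we have
\[
\eta\int_{\Lambda_l\setminus S_l(\eta)}\ud x\,|\phi_i^l(x)|^2
\leqslant\int_{\Lambda_l}\ud x\,v_l(x)|\phi_i^l(x)|^2\leqslant E_i^l .
\]
The Schwarz inequality, applied separately on $S_l(\eta)$ and on its complement, now yields
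\begin{equation}\label{key}
b_i^l\leqslant\Big(\frac{|S_l(\eta)|}{V_l}\Big)^{1/2}+\Big(\frac{E_i^l}{\eta}\Big)^{1/2}.
\end{equation}
Let $l\to\infty$, then $\eta\downarrow0$, and use (B). \hfill$\square$

\subsection{Random potentials}\label{sec:random}

Let $f$ be a measurable function which vanishes outside $\Lambda_1$ and satisfies $0<\sigma\leqslant f\leqslant M<\infty$ on
$\Lambda_1$. We take $v_l$ to be the restriction to $\Lambda_l$ of
\begin{equation}\label{alloy}
v^\omega(x):=\sum_{k\in\mathbb Z^d}q^\omega(k)f(x-k),
\end{equation}
where the $q^\omega(k)$ are independent copies of a random variable $q\geqslant0$ such that
\begin{equation}\label{law}
\mathbb P\{q=0\}=0\qquad\text{and}\qquad\mathbb P\{q\leqslant s\}>0\quad\text{for all }s>0 .
\end{equation}
In \cite{JPZ2} the law of $q$ is H\"older continuous and has support $[0,a]$, which implies (\ref{law}).

\begin{lemma}\label{lem:random}
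For the potential (\ref{alloy}), almost surely every $\phi_i^l$ is localized, and hence (\ref{conclusion}) holds.
\end{lemma}
\textbf{Proof:} The cells $k+\Lambda_1$ cover $\mathbb R^d$ up to a null set, and on the cell at $k$ we have
$\sigma q^\omega(k)\leqslant v^\omega\leqslant Mq^\omega(k)$. In checking (A) and (B) it is enough to consider integer
$R$ and rational $\eta$, so only countably many null events will be discarded.

Partition $\mathbb Z^d$ into cubic blocks of $R^d$ sites. The events that $q^\omega(k)\leqslant\eta/M$ throughout a given block
are independent and have the same positive probability. Almost surely one of them occurs. The cells of that
block form a cube of side $R$, which lies in $\Lambda_l$ for large $l$. This proves (A).

Let $K_l$ be the set of sites whose cells meet $\Lambda_l$. These sets increase with $l$, and $\sharp K_l/V_l\to1$. By the strong law of large
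numbers, almost surely
\[
\frac{|S_l(\eta)|}{V_l}\leqslant\frac1{V_l}\,\sharp\{k\in K_l:\ q^\omega(k)\leqslant\eta/\sigma\}
\ \longrightarrow\ \mathbb P\{q\leqslant\eta/\sigma\}.
\]
As $\eta\downarrow0$ the limit decreases to $\mathbb P\{q=0\}=0$. This proves (B), and Lemma \ref{lem:loc} applies. \hfill$\square$

\subsection{Weak external potentials}\label{sec:weak}

Let $v\geqslant0$ be a continuous function on $\overline\Lambda_1$ whose zero set is non-empty and has measure zero, and put
\begin{equation}\label{weak}
v_l(x):=v(x/l).
\end{equation}
This includes the potentials of \cite{JPZ2}, which have finitely many zeros and behave like a power of the distance
near each of them.

\begin{lemma}\label{lem:weak}
For the potential (\ref{weak}), every $\phi_i^l$ is localized, and hence (\ref{conclusion}) holds.
\end{lemma}
\textbf{Proof:} The set $\{z\in\Lambda_1:v(z)<\eta\}$ is open and non-empty, so it contains a cube of some side $s>0$.
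Then $S_l(\eta)$ contains a cube of side $sl$, which gives (A). Moreover
$|S_l(\eta)|/V_l=|\{v\leqslant\eta\}|$, and this decreases to $|\{v=0\}|=0$ as $\eta\downarrow0$, which gives (B). \hfill$\square$

\medskip
This completes the proof of the results of \cite{JPZ2}.

\subsection{General stationary potentials}\label{sec:stationary}

Condition (B) fails if the potential vanishes on a positive fraction of space. One can then replace the
potential by a local average, since a state of low energy varies slowly.

Let $\{\tau_k\}_{k\in\mathbb Z^d}$ be a group of measure-preserving transformations of a probability space
$(\Omega,\mathcal F,\mathbb P)$. Let $v^\omega(x)\geqslant0$ be jointly measurable and locally bounded in $x$, with
$v^{\tau_k\omega}(x)=v^\omega(x+k)$, and let $v_l$ be its restriction to $\Lambda_l$. We use the multiparameter ergodic
theorem \cite[Chapter 6]{K} in the following form: if $g$ is a bounded random variable, the averages of $g\circ\tau_k$ over
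$k\in\{-n,\dots,n\}^d$ converge almost surely to a random variable with mean $\mathbb Eg$.

\begin{lemma}\label{lem:stationary}
Suppose that, with probability one, $|\{x\in\mathbb R^d:v^\omega(x)>0\}|>0$ and $E_1^l\to0$. Then almost surely every $\phi_i^l$ is localized,
and hence (\ref{conclusion}) holds.
\end{lemma}
\textbf{Proof:} We first show that $E_i^l\to0$ for every $i$. Fix a rational $\eta>0$. Almost every $\omega$ belongs to the event
$\{E_1^R<\eta\}$ for some integer $R$. By the Poincar\'e recurrence theorem for $\tau_{(R,0,\dots,0)}$, there are then
almost surely infinitely many disjoint translates of $\Lambda_R$ with Dirichlet ground state energy below $\eta$.
Taking $i$ of these ground states as trial functions gives $E_i^l<\eta$ for large $l$.

Next, for an integer $R\geqslant1$, set
\[
u:=\min(v^\omega,1),\qquad w_R(x):=R^{-d}\int_{\Lambda_R}\ud y\,u(x+y).
\]
Extend $\phi:=\phi_i^l$ by zero to a function in $H^1(\mathbb R^d)$, and write $E:=E_i^l$. Then
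$\|u^{1/2}\phi\|_2^2\leqslant E$ and $\|\nabla\phi\|_2^2\leqslant2E$. Since $u\leqslant1$, for $y\in\Lambda_R$ we get
\begin{align*}
\|u(\cdot+y)^{1/2}\phi\|_2&\leqslant\|u^{1/2}\phi\|_2+\|\phi-\phi(\cdot+y)\|_2\\
&\leqslant E^{1/2}+|y|\,\|\nabla\phi\|_2\leqslant(1+dR)E^{1/2}.
\end{align*}
Squaring and averaging over $y$ gives $\int w_R|\phi|^2\leqslant(1+dR)^2E$. Consequently (\ref{key}) remains true with
$w_R$ in place of $v_l$ and $(1+dR)^2E_i^l$ in place of $E_i^l$.

Now apply the ergodic theorem to $g:=|\{x\in\Lambda_1:w_R(x)\leqslant\eta\}|$, and call the limit $G_{R,\eta}$.
Almost surely, for all $i$, all integer $R$ and all rational $\eta>0$,
\[
\limsup_{l\to\infty}\,(b_i^l)^2\leqslant\limsup_{l\to\infty}\frac1{V_l}\sum_{k\in K_l}g(\tau_k\omega)=G_{R,\eta}(\omega).
\]
Finally,
\[
\lim_{\eta\downarrow0}\mathbb E\,G_{R,\eta}
=\int_{\Lambda_1}\ud x\ \mathbb P\{v^\omega=0\text{ almost everywhere on }x+\Lambda_R\},
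\]
and by hypothesis this tends to zero as $R\to\infty$. Thus $\inf_{R,\eta}G_{R,\eta}=0$ almost surely. \hfill$\square$

\medskip
Neither hypothesis of Lemma \ref{lem:stationary} can be omitted, since for a constant potential, zero or positive, the
eigenfunctions are the kinetic states themselves. Both hold for (\ref{alloy}) when $q$ takes the values $0$ and $1$, each with positive probability.
They also hold for Poisson potentials with a non-trivial, bounded, compactly supported single-site function $f\geqslant0$.
Indeed, in these cases there are almost surely arbitrarily large cubes on which the potential vanishes, so that $E_1^l\to0$.

\end{document}
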